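# Θ(t² + t log n) random bits are necessary and sufficient for t-private XOR, AND and majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many random bits do n players need to compute the XOR of their input bits with perfect privacy against any t of them? The best known bounds were O(t² log(n/t)) and Ω(t² + log n). We show that the answer is Θ(t² + t log n) for all 2 ≤ t ≤ n−2, so neither bound was tight. The lower bound extends to every Boolean function that depends on all its variables. For t ≤ (1/2−ε)n, the upper bound extends to every function with linear-size circuits. In that range this determines, up to a constant factor, the randomness complexity of every symmetric function.

## 1. Introduction

Players P₁,…,Pₙ each hold one bit and communicate over secure pairwise channels. Let R_t(f) be the least total number of random bits, in the worst case, with which they can compute f with perfect privacy against every coalition of at most t honest-but-curious players. Logarithms are to base 2, and $\binom{h}{\le s}=\sum_{i=0}^s\binom hi$.

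### Previous results

- Kushilevitz and Mansour [KM] proved that R_t(XOR) is O(t² log(n/t)) and at least t.
- Blundo, De Santis, Persiano and Vaccaro [BDPV] found the exact value for t = n−2.
- Gál and Rosén [GR] proved R_t(XOR) = Ω(log n) for t ≥ 2. They obtained Ω(t log(n/t)) only for a restricted class of protocols.
- Goyal, Ishai and Song [GIS] proved R_t(XOR) = Ω(t²), leaving a logarithmic gap. They extended their results to symmetric functions, with a polylogarithmic gap. For circuits of size S they achieved O(t² log S) using additional helper players.
- Without helpers, Canetti, Kushilevitz, Ostrovsky and Rosén [CKOR] achieved poly(t)·(log n + S/n) for t < n/3.

Sun [Sun] recently determined the amortized cost of adding long vectors. That result does not determine the cost of a single computation.

### New results

**Theorem 1.** For all 2 ≤ t ≤ n−2,

$$\max\left\{\frac{t(t+1)}2,\ \log\binom{n-1}{\le\lfloor t/2\rfloor}\right\}\le R_t(\mathrm{XOR}_n)\le\left(t+\left\lceil\sqrt{t(3+\log n)}\right\rceil\right)^2 .$$

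Consequently R_t(XORₙ) = Θ(t² + t log n).

The upper bound and the second lower bound are new. The quadratic lower bound is due to [GIS]. For example, at t ≈ √(log n) the previous bounds were Ω(log n) and O(log² n), and the truth is Θ(log^{3/2} n).

**Theorem 2.** There are absolute constants c > 0 and n₀ with the following property. Let n ≥ n₀ and 2 ≤ t < n, and let f: {0,1}ⁿ → {0,1} depend on all its variables. Then every t-private protocol for f uses at least c(t² + t log n) random bits. Moreover, on some input its transcript has Shannon entropy at least c·t log(n/t).

**Theorem 3.** Let f have a circuit with S gates of fan-in two. Let 1 ≤ t < n/2 and ε = 1/2 − t/n. Then

$$R_t(f)=O\Big(t^2\,(1+S/n)\,\min\{1/\varepsilon,\ \log 2t\}+t\log n\Big).$$

**Corollary.** Fix ε > 0 and let 2 ≤ t ≤ (1/2−ε)n. If f depends on all its variables and has circuits of size O(n), then R_t(f) = Θ(t² + t log n).

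Symmetric functions have linear-size circuits [W], so the corollary covers AND, majority and every other non-constant symmetric function. Applying Theorem 3 with max{n+S, 3t} players also improves the bound with helpers to O(t² + t log(n+S)).

### The ideas

Our starting point is the *public information cost* of Kerenidis, Rosén and Urrutia [KRU]. Their idea is that once the private coins are made public, the transcript must reveal the inputs. In a private protocol the individual views do not reveal them, and the difference is paid for by the entropy of the transcript given the input. They use this for 1-privacy and long inputs. For one-bit inputs their inequality gives less than one bit.

We make the same comparison using low-degree polynomials in place of mutual information. With the coins fixed, the inputs can be read from the transcript by a decision tree. We turn that tree into polynomials of degree ⌊t/2⌋ that peak sharply at individual transcripts. Privacy forces the second moments of these polynomials to agree across inputs, so the transcripts must have small probability.

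For the upper bounds, several players each expand a short linear seed. No single seed is required to work against every coalition. Each seed fails against a given coalition with moderately small probability, and these probabilities multiply over the honest players. The cost of the union bound over coalitions is therefore shared among the seeds.

## 2. The model and two consequences of privacy

We use the standard model. Player P_i has an input x_i ∈ {0,1} and an independent random tape ρ_i. The protocol runs in rounds, and every player always outputs f(x). A player's *view* consists of its tape and the messages it receives.

The protocol is *t-private* if the following holds for every coalition T with |T| ≤ t: the joint view of T has the same law on any two inputs x, x′ with x_T = x′_T and f(x) = f(x′). The protocol *uses d random bits* if every execution reads at most d bits in total.

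We may truncate the tapes to d bits, so there are finitely many executions. Encode each slot (round, sender, receiver) by a string of fixed length, with a code for "no message". The transcript Π(x,ρ) is then a ±1 vector of fixed length, ordered by rounds. Each coordinate has two *endpoints*, its sender and its receiver. Its value is determined by the sender's input, the sender's tape and the earlier coordinates received by the sender.

Write Π_i for the coordinates with endpoint P_i, and Π_J = (Π_i)_{i∈J}. Let D_x be the law of Π on input x. Every transcript in its support has probability at least 2^{−d}, so

$$H(D_x)\le\log|\operatorname{supp}D_x|\le d. \tag{1}$$

In Sections 2–4 we fix a t-private protocol for a function f that depends on all its n ≥ 2 variables. We write e_i for the i-th unit vector.

**Lemma 4.** Π_i determines x_i.

*Proof.* We use the usual cut-and-paste property. Suppose two executions have the same Π_i. If we replace P_i's input and tape in the first by those in the second, the transcript of the first is unchanged. This follows by induction on the coordinates.

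Suppose a value τ of Π_i occurs both with x_i = 0 and with x_i = 1. Whenever τ occurs on an input z, cut-and-paste shows that it also occurs on z⊕e_i. It also shows that f(z) = f(z⊕e_i), because the other players' inputs and views are unchanged.

Fix such a z. Since f depends on variable i, there is a w with f(w) = f(z) ≠ f(w⊕e_i). One of z and z⊕e_i agrees with w in bit i. By privacy against P_i, the value τ occurs on w. Hence f(w) = f(w⊕e_i), a contradiction. ∎

Call inputs x, x′ *u-equivalent* if every set of at most u transcript coordinates has the same joint law under D_x and D_{x′}. This is an equivalence relation. A *star* is a set {z⊕e_i : i ∈ I} on which f is constant. Every z is the centre of a star of size at least n/2. For XOR, it is the centre of a star of size n.

**Lemma 5.** Let {z⊕e_i : i ∈ I} be a star with |I| ≥ u+2. Let J be a set of players disjoint from I, with |J| + u ≤ t. For any set Q of at most u coordinates, the joint law of Π_J and the coordinates in Q is the same on all inputs of the star. In particular, these inputs are u-equivalent.

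*Proof.* Call a pair {i,i′} ⊆ I *free* if it is not the pair of endpoints of a coordinate in Q. Given a free pair, choose for each coordinate in Q an endpoint outside the pair. Together with J, these endpoints form a coalition of size at most t. The inputs z⊕e_i and z⊕e_{i′} agree on this coalition, and its inputs and view determine all the coordinates in question. By privacy, the two laws agree.

A complete graph on at least u+2 vertices stays connected after deleting at most u edges. So the free pairs connect I. ∎

## 3. The t log(n/t) lower bound

A *tree of depth h* is a family of transcripts y^η, indexed by η ∈ {±1}^h, for which there are coordinates c(η_{<i}), depending only on η₁,…,η_{i−1}, such that

$$y^\eta_{c(\eta_{<i})}=\eta_i\qquad\text{for all }\eta\text{ and }1\le i\le h.$$

These are Littlestone's mistake trees [L]. The 2^h transcripts are necessarily distinct. A single transcript is a tree of depth 0. Two trees of depth h−1 form a tree of depth h if some coordinate is always +1 on one and always −1 on the other.

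The next lemma describes what the transcript reveals when the coins are public. Part (b) uses the Sauer–Shelah recursion.

**Lemma 6.** Fix the tapes ρ.

(a) The transcripts Π(x,ρ) of the inputs x of a given parity form a tree of depth n−1.

(b) If B ⊆ {0,1}ⁿ and $|B|>\binom n{\le h-1}$, then {Π(x,ρ) : x ∈ B} contains a tree of depth h.

*Proof.* A *cell* is a nonempty set consisting of all inputs whose transcript starts with a given prefix. Given ρ and the prefix, the next coordinate depends only on its sender's input bit. By induction, every cell is a subcube, and the next coordinate is either constant on it or splits it into two cells of dimension one less. By Lemma 4, every cell of positive dimension is eventually split.

A cell of dimension 1 has exactly one input of each parity. By induction, the inputs of a given parity in a cell of dimension k ≥ 1 give a tree of depth k−1. This proves (a).

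For (b), we show by induction on k that a subset B of a k-dimensional cell with $|B|>\binom k{\le h-1}$ gives a tree of depth h. This is trivial for h = 0 and vacuous for k = 0 < h. Otherwise split the cell, and with it B. If one part has more than $\binom{k-1}{\le h-1}$ elements, apply induction to that part. If not, Pascal's identity shows that both parts have more than $\binom{k-1}{\le h-2}$ elements. Both then give trees of depth h−1, and the splitting coordinate joins them. ∎

The main step is an adaptive version of the orthogonality argument for t-wise independent sample spaces [CGH+, ABI]. It assumes no independence among the messages.

**Lemma 7.** Let (y^η) be a tree of depth h, and let (x^η) be pairwise 2s-equivalent inputs. Put $N=\binom h{\le s}$. Then, for uniform η,

$$\mathbb E_\eta\,D_{x^\eta}(y^\eta)\le 1/N.$$

*Proof.* For each η, define a polynomial of degree at most s in a ±1 vector w:

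$$p_\eta(w)=\sum_{U\subseteq[h],\ |U|\le s}\ \prod_{i\in U}\eta_i\,w_{c(\eta_{<i})}.$$

Every term equals 1 at w = y^η, so p_η(y^η) = N.

Now fix any w and put ξ_i = η_i·w_{c(η_{<i})}. The map η ↦ ξ is a bijection of {±1}^h, since η₁, η₂, … can be recovered in turn. So ξ is uniform, and the N monomials ∏_{i∈U} ξ_i are orthonormal. Hence

$$\mathbb E_\eta\,p_\eta(w)^2=N\qquad\text{for every }w. \tag{2}$$

Let D be any one of the laws D_{x^η}. The polynomial p_η² has degree at most 2s, so it has the same expectation under all these laws. Since it is nonnegative,

$$N^2\,D_{x^\eta}(y^\eta)\le\mathbb E_{w\sim D_{x^\eta}}\,p_\eta(w)^2=\mathbb E_{w\sim D}\,p_\eta(w)^2 .$$

By (2), the average of the right side over η is N. ∎

**Proposition 8.** Let f = XORₙ, let t ≤ n−2, and let X be uniform. Then $H(\Pi\mid X)\ge\log\binom{n-1}{\le\lfloor t/2\rfloor}$.

*Proof.* Two inputs at Hamming distance 2 lie in a common star of size n ≥ t+2. By Lemma 5 and transitivity, all inputs of the same parity are t-equivalent.

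Let $N=\binom{n-1}{\le\lfloor t/2\rfloor}$. For each fixed ρ, apply Lemmas 6(a) and 7 to both parities. This gives E_X D_X(Π(X,ρ)) ≤ 1/N. Averaging over ρ and using Jensen's inequality,

$$H(\Pi\mid X)=\mathbb E_{X,\rho}\big[-\log D_X(\Pi(X,\rho))\big]\ge\log N. \qquad ∎$$

**Proposition 9.** Let n be sufficiently large. Put h = ⌊n/30⌋, u = min{t,h} and s = ⌊u/2⌋. For every f that depends on all its variables, some input x satisfies $H(D_x)\ge\frac12\log\binom h{\le s}$.

*Proof.* We first find a large set of u-equivalent inputs. Join each odd-weight z to the elements of a star centred at z of size at least n/2. The resulting subgraph of the cube has 2ⁿ vertices and at least (n/4)·2ⁿ edges. Repeatedly deleting vertices of degree less than n/4 cannot remove all the edges. So there is a nonempty connected subgraph of minimum degree at least n/4.

Let A be its set of even-weight vertices. Since n/2 ≥ u+2, Lemma 5 and connectivity show that all inputs in A are u-equivalent.

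A nonempty subgraph of the cube with minimum degree at least k ≥ 1 has at least 2^{k−1} even vertices. For k = 1, take an edge. For k > 1, split the cube along the direction of an edge, and note that both halves are nonempty with minimum degree at least k−1. Thus |A| ≥ 2^{n/4−1}.

Put $N=\binom h{\le s}$. For each ρ, let

$$B_\rho=\{x\in A:\ D_x(\Pi(x,\rho))>1/N\}.$$

By Lemma 7, the transcripts Π(x,ρ) with x ∈ B_ρ contain no tree of depth h. The binary entropy of 1/30 is less than 0.22, so Lemma 6(b) gives

$$|B_\rho|\le\binom n{\le h-1}\le2^{0.22n}\le|A|/2.$$

Hence, for every ρ, the average of −log D_x(Π(x,ρ)) over x ∈ A is at least (log N)/2. Averaging over ρ shows that the average of H(D_x) over A is at least (log N)/2. ∎

## 4. The quadratic term

The following argument is that of [GIS]. Lemmas 4 and 5 let us apply it to arbitrary functions.

**Proposition 10.** If u ≤ t and f has a star of size u+2, then d ≥ u(u+1)/2.

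*Proof.* We use the following fact. Suppose two laws μ, ν on ±1 vectors have disjoint supports and agree on every set of at most k coordinates. Then |supp μ| ≥ 2^k.

The case k = 0 is trivial. For k ≥ 1, some coordinate is nonconstant under μ, since otherwise μ = ν. Conditioning both laws on either value of this coordinate gives a pair that satisfies the hypothesis for k−1. The fact follows by induction.

Now relabel the players so that the star is {z⊕e_i : 1 ≤ i ≤ u+2}, and put x = z⊕e_{u+2}. Fix 0 ≤ j < u. Let J = {1,…,j}, and let τ be a value of Π_J that occurs on x.

Apply Lemma 5 with I = {j+1,…,u+2} and with u−j in place of u. It shows that τ also occurs on z⊕e_{j+1}. It also shows that, conditioned on Π_J = τ, the laws of Π_{j+1} on x and on z⊕e_{j+1} agree on any u−j coordinates. By Lemma 4, these two laws have disjoint supports.

So on input x, each τ extends to at least 2^{u−j} values of Π_{j+1}. Multiplying over j gives |supp D_x| ≥ 2^{u(u+1)/2}. Now apply (1). ∎

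**Proof of the lower bounds in Theorem 1.** Use Proposition 10 with u = t, and Proposition 8 with (1). For s = ⌊t/2⌋ they give d ≥ t²/2 and d ≥ s log((n−1)/s). Hence s log(n−1) ≤ d + s² ≤ 2d, and d = Ω(t² + t log n). ∎

**Proof of Theorem 2.** Take h, u, s as in Proposition 9. For large n we have u ≥ max{2, t/31}, s ≥ u/3 and u+2 ≤ n/2. Propositions 9 and 10 give, for some x,

$$d\ge H(D_x)\ge\frac s2\log\frac hs\qquad\text{and}\qquad d\ge\frac{u^2}2 .$$

Thus s log h ≤ 2d + s² ≤ 3d, and d = Ω(t² + t log n). Finally, h/s ≥ max{2, n/(16t)}, so log(h/s) ≥ (1/5) log(n/t). This gives the entropy bound. ∎

## 5. Removing a trusted dealer

Let F be a finite field whose size q is a power of 2. A *linear dealer protocol* with parameters (k, a, K) has the following form.

1. There are a finite-dimensional F-space V and linear maps L_i: V → F^a. A trusted dealer draws a uniform ω = (ω¹,…,ω^k) ∈ V^k and gives (L_iω¹,…,L_iω^k) to P_i.
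2. The players then run a deterministic protocol that outputs f(x) for every x and ω.
3. For each i there is a linear map Λ_i: V^k → F^K, independent of x, such that P_i's view is a function of (x, Λ_iω). The view includes the dealer's message, and the function need not be linear.

Privacy is defined as before.

**Lemma 11.** Suppose f has a t-private linear dealer protocol with parameters (k, a, K). Suppose there is a linear code over F of length m ≤ n, dimension k and distance at least t+δ, where δ is a positive integer. If the integer ℓ satisfies

$$\delta\,(\ell-ta)>t\,(K+\log_q n), \tag{3}$$

then R_t(f) ≤ mℓ log q.

*Proof.* Let G be a k×m generator matrix of the code. Let M₁,…,M_m: F^ℓ → V be linear maps, chosen below. They are a fixed part of the protocol.

**The protocol.** Each P_j with j ≤ m draws a uniform seed s_j ∈ F^ℓ and sends L_iM_js_j to each P_i. Define

$$\omega^p=\sum_{j=1}^m G_{pj}\,M_js_j\qquad(1\le p\le k).$$

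By linearity, P_i can compute every L_iω^p. The players now run the deterministic protocol. This is always correct and uses mℓ log q random bits.

**A sufficient condition for privacy.** Fix a nonempty coalition T with |T| ≤ t. Write L_T = (L_i)_{i∈T} and Λ_T = (Λ_i)_{i∈T}. Let W = ker L_T and W_j = ker(L_TM_j). Define

$$\Phi:\bigoplus_{j\in[m]\setminus T}W_j\to W^k,\qquad (s_j)_j\mapsto\Big(\sum_{j\in[m]\setminus T}G_{pj}M_js_j\Big)_{p\le k}.$$

Call T *good* if Λ_T(im Φ) = Λ_T(W^k).

Suppose T is good. Its view of the first round is determined by, and determines, its own seeds and the values L_TM_js_j for j ∉ T. The law of these data does not depend on x. Condition on any possible value of them.

The honest seeds are now independent and uniform on cosets of the spaces W_j. So ω is uniform on ω* + im Φ for some ω* that does not depend on x. Since T is good, Λ_Tω is uniform on Λ_Tω* + Λ_T(W^k).

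This is also the law of Λ_Tω in the dealer protocol, conditioned on ω ∈ ω* + W^k. That event specifies exactly the dealer's messages to T. These messages are part of T's view, so conditioning on them preserves the equalities of laws required by privacy. By item 3, the new protocol is private against T.

**Choosing the maps.** Choose the M_j independently and uniformly. If T is not good, there is a linear functional θ on F^{K|T|} such that θΛ_T is nonzero on W^k but vanishes on im Φ. Fix T and a θ for which θΛ_T is nonzero on W^k. We bound the probability that it vanishes on im Φ.

Write θΛ_T(ω) = Σ_p φ_p(ω^p), and put ψ_j = Σ_p G_{pj}φ_p. Choose v ∈ W with (φ_p(v))_p ≠ 0. Then (ψ_j(v))_j is a nonzero codeword. So there are at least δ indices j ∉ T for which ψ_j is nonzero on W. These indices do not depend on the maps M_j.

Consider such a j. For uniform y ∈ V, the value ψ_j(y) is uniform and independent of L_Ty. Applying this to the columns of M_j shows that ψ_jM_j is a uniform row vector in F^ℓ, independent of L_TM_j.

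If θΛ_T vanishes on im Φ, then ψ_jM_j vanishes on W_j. It therefore lies in the row space of L_TM_j, which has dimension at most ta. This has probability at most q^{ta−ℓ}, independently for the different j.

There are at most n^t nonempty coalitions, and at most q^{tK} functionals for each. The probability that some coalition is not good is at most

$$n^t\,q^{tK}\,q^{-\delta(\ell-ta)},$$

which is less than 1 by (3). Fix maps for which every coalition is good. The resulting protocol is perfectly t-private. ∎

**Proof of the upper bound in Theorem 1.** We use the masked running sum, as in [KM]. Let F = F₂ and V = {z ∈ F₂ⁿ : Σz_i = 0}. The dealer gives z_i to P_i. Starting from y₀ = 0, player P_i computes y_i = y_{i−1} + x_i + z_i and passes it to P_{i+1}. Player Pₙ announces yₙ = XOR(x).

Suppose x and x′ have the same parity and agree on T. Then z ↦ z + x + x′ is a bijection of V that preserves z_T. It maps each execution on x to an execution on x′ with the same y_i's. So the protocol is private.

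The view of P_i is determined by x, z_i and z₁+⋯+z_{i−1}. The parameters are therefore (1, 1, 2).

Put $\delta=\lceil\sqrt{t(3+\log n)}\rceil$ and m = ℓ = t+δ. If m ≤ n, apply Lemma 11 with the repetition code. Condition (3) reads δ² > t(2 + log n), which holds, and the cost is (t+δ)².

If m > n, use the standard protocol in which each player additively shares its bit and then announces the sum of the shares it holds. It is private against every coalition and uses n(n−1) < (t+δ)² bits. ∎

## 6. General circuits: proof of Theorem 3

We construct a linear dealer protocol in which each player's view depends on only O(t(1+S/n)) linear functionals. It combines three known tools:

- distributing the gates among teams of players [CKOR];
- multiplying secrets shared with a code and its dual [CDM, CCG+];
- opening masked products to a designated "king" [DN].

The use of G in Lemma 11 to produce many copies at once also follows [DN].

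### Codes

Put m = min{n, 3t}, k = ⌈m/8⌉ and ε′ = min{ε, 1/6}. Then 2t+1 ≤ m ≤ 3t and t ≤ (1/2−ε′)m. Let q be the smaller of 2^{⌈4/ε′⌉} and the least power of 2 exceeding m. Thus

$$\log q=O(\min\{1/\varepsilon,\ \log 2t\}). \tag{4}$$

**Lemma 12.** Over F = F_q there are:

(i) a linear code C of length m+1 such that C and C^⊥ both have distance at least t+2;

(ii) a linear code of length m, dimension k and distance at least t+k.

*Proof.* If q > m, use Reed–Solomon codes of dimensions t+1 and k. The three distances are m+1−t ≥ t+2, then t+2, and m−k+1 ≥ t+k.

Otherwise m ≥ q ≥ 2^{4/ε′}. In particular ε′m ≥ 4, so q^{1−ε′m} ≤ 2^{−3m}. A random subspace of codimension c contains a given nonzero vector with probability at most q^{−c}. Also, F^M has at most 2^M q^w vectors of weight at most w.

A random C of dimension ⌊(m+1)/2⌋ therefore violates (i) with probability at most

$$2\cdot2^{m+1}q^{t+1-m/2}\le2^{m+2}q^{1-\varepsilon'm}<1.$$

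A random code of dimension k violates (ii) with probability at most

$$2^mq^{t+2k-1-m}\le2^mq^{1-m/4}<1. \qquad ∎$$

Index the coordinates of C by 0,…,m. By (i), both C and C^⊥ project onto any t+1 coordinates. Fix u ∈ C and ũ ∈ C^⊥ with u₀ = ũ₀ = 1. Since F has characteristic 2,

$$\sum_{j=1}^mA_jB_j=A_0B_0\qquad(A\in C,\ B\in C^\perp). \tag{5}$$

### The dealer protocol

At the cost of a constant factor in S, assume all gates are NAND gates. Put σ = 1 + S/n. A *node* g is an input or a gate, and v_g denotes its value on x.

Form r = ⌊n/m⌋ disjoint *rows* of m players each. The j-th members of the rows form *column j*. Put b = ⌈(n+S)/(rk)⌉ = O(σ). Assign each node to a row, with at most kb nodes per row.

Each node also has a *king*. The king of input i is P_i. The kings of the gates are spread evenly among the n players.

Define the vector space

$$E=\Big\{(\alpha,\beta,\gamma)\in C\times C^\perp\times F^m:\ \alpha_0=\beta_0=\sum_{j=1}^m\gamma_j\Big\}.$$

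Let V = E^{rb}, with b factors assigned to each row. If P_i is the j-th member of a row, then L_i outputs (α_j, β_j, γ_j) from each factor of that row. If P_i is in no row, then L_i = 0. Thus a = 3b.

A uniform ω ∈ V^k supplies kb triples to each row. Give each node g its own triple (α^g, β^g, γ^g) from its row, and put λ_g = α^g₀.

The players process the nodes in topological order. After node g is processed, the j-th member of its row holds A^g_j and B^g_j, where

$$A^g\in C,\qquad B^g\in C^\perp,\qquad A^g_0=B^g_0=v_g .$$

1. Member j sends a value μ^g_j to the king. If g is an input, then μ^g_j = γ^g_j. If g = NAND(g₁,g₂), member j first receives A^{g₁}_j and B^{g₂}_j from the j-th members of the rows of g₁ and g₂, and sets
$$\mu^g_j=A^{g_1}_jB^{g_2}_j+\gamma^g_j .$$
2. The king computes w_g = x_i + Σ_j μ^g_j if g is input i, and w_g = 1 + Σ_j μ^g_j if g is a gate. It sends w_g to the row. By (5), w_g = v_g + λ_g in both cases.
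3. Member j computes coordinate j of A^g = w_g·u + α^g and of B^g = w_g·ũ + β^g. The invariant now holds for g.

Finally, the row of the output node o sends A^o₁,…,A^o_m to P₁. That player announces Σ_{j=1}^m A^o_j ũ_j = v_o = f(x).

### Privacy

Fix T with |T| ≤ t, and inputs x, x′ that agree on T and satisfy f(x) = f(x′). Put Δ_g = v_g(x) + v_g(x′). Let J be the set of columns that meet T, so |J| ≤ t. Choose c ∈ C and c̃ ∈ C^⊥ that vanish on J and have c₀ = c̃₀ = 1. Also choose a column j* ∉ J.

Given ω, let A^g and B^g be the vectors in the execution (x,ω). Define ω′ by leaving unused triples unchanged and modifying the triple of each node g as follows.

- Add Δ_g·c to α^g, and add Δ_g·c̃ to β^g.
- If g is an input, add Δ_g to γ^g_{j*}.
- If g = NAND(g₁,g₂), add to each γ^g_j the quantity
$$A^{g_1}_jB^{g_2}_j+\big(A^{g_1}_j+\Delta_{g_1}c_j\big)\big(B^{g_2}_j+\Delta_{g_2}\tilde c_j\big).$$

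By (5), the quantities in the last item sum to Δ_g. So every modified triple lies in E, with λ_g replaced by λ_g + Δ_g.

The map ω ↦ ω′ is injective. From ω′ we can recover all the α's and β's, then the A's and B's, and then the γ's. It is therefore a bijection of V^k.

Compare the executions (x,ω) and (x′,ω′).

- Every w_g = v_g + λ_g is unchanged. So A^g changes by Δ_g·c, and B^g changes by Δ_g·c̃.
- In the columns of J, the dealer's values and all forwarded values A^g_j, B^g_j are unchanged, because c and c̃ vanish on J.
- For a gate g, every μ^g_j is unchanged, by the choice of the new γ^g.
- For an input g, the vector μ^g changes only if Δ_g ≠ 0. In that case its king is outside T.
- The vector A^o and the announced output are unchanged, because Δ_o = 0.

Thus T has the same view in both executions, and the dealer protocol is t-private.

### The cost

Each of w_g, A^g_j and B^g_j is a function of x plus a fixed linear functional of ω. So, given x, a player's view is determined by the following functionals:

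- at most 6 for each of the kb triples of its row;
- at most 3m for each of the at most 1 + ⌈S/n⌉ nodes of which it is king;
- m more for P₁.

We may therefore take K = O(tσ).

Apply Lemma 11 with the code of Lemma 12(ii) and δ = k. Since t/k < 4, condition (3) holds for

$$\ell=3tb+\lceil4(K+\log_qn)\rceil=O(t\sigma+\log_qn).$$

The number of random bits is

$$m\ell\log q=O(t^2\sigma\log q+t\log n).$$

With (4), this proves Theorem 3. ∎

## 7. What remains open

As in [KM], our protocols contain fixed matrices whose existence is proved by the probabilistic method. We do not improve the explicit O(t² log² n) protocol for XOR in [GIS]. For functions such as AND and majority, a gap of at most O(log t) remains when t/n tends to 1/2 from below.
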